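# An elementary proof that generalized canonical rings can be infinitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang constructed a klt generalized pair whose canonical ring is not finitely generated. Their proof quotes a counterexample of Totaro to Hilbert's fourteenth problem and a theorem of Brion on anti-affine groups. We give a short proof of their full theorem that uses neither result. Infinite generation comes from two explicit involutions of a submonoid of $\mathbb N^3$, and the passage to geometry from Liouville's theorem. An independent supplement gives a klt generalized pair with infinitely generated canonical ring in the smallest possible dimension, four.

## 1. Introduction

We work over $\mathbb C$ and write $R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$. The log canonical ring of a projective klt pair is finitely generated [BCHM]. For the klt generalized pairs of [BZ], Gongyo and Takayama [GT] proved finite generation in dimension at most three, and in every dimension under a hypothesis on Lelong numbers. Liu and Wang showed that it fails in general.

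**Theorem 1** ([LW, Theorem 1.1]). *There is a projective klt generalized pair $(X,B,\mathbf M)$ with the following properties.*

1. *$X$ is smooth, $B=0$, $\mathbf M$ descends on $X$, and there is a nef Cartier divisor $\xi$ with $K_X\sim-16\xi$ and $\mathbf M_X\sim17\xi$. In particular, $-K_X$ is nef.*
2. *Neither $R(X,K_X+B+\mathbf M_X)=R(X,\xi)$ nor $R(X,-K_X)\cong R(X,16\xi)$ is a finitely generated $\mathbb C$-algebra.*
3. *$\kappa(X,\xi)=11<15=\nu(X,\xi)$. In particular, $K_X+B+\mathbf M_X$ is nef but neither big nor abundant.*

### The known proof

The only earlier proof I know is that of [LW]. It realizes a ring of invariants of $\mathbb G_a^4$ as the section ring of a projective bundle over an abelian fourfold. It has two substantial inputs.

The first is Totaro's theorem [To, Corollary 7.1] that this ring of invariants is not finitely generated. That theorem uses Mukai's identification of the ring with the Cox ring of a blow-up of $\mathbb P^3$. It then produces infinitely many $(-1)$-divisors from the Mordell–Weil group of an elliptic fibration. The second input is Brion's theorem [Br, Proposition 2.3] that the universal vector extension of an abelian variety has only constant regular functions.

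Other counterexamples to Hilbert's fourteenth problem for vector groups in at most 16 variables are known. Mukai's earlier one [Mu] uses very general points, Cox rings, pseudo-isomorphisms and the affine Weyl group of type $E_7$ (see also [To, §§2–3]). Tevelev's recent one [Te] uses Cox rings of weighted blow-ups and the Mehta–Seshadri theorem.

### What is new

Sections 2–4 prove all of Theorem 1 without quoting any result on infinite generation, invariant theory or algebraic groups.

- **Infinite generation is proved by two substitutions** (Proposition 3). We write eight vectors so that inverting the coordinates fixes the last four, and a linear map exchanges these with the first four up to scalars. Both operations then act on the degrees of a single $\mathbb N^3$-graded ring. No blow-up, Cox ring, elliptic fibration, root system or general position argument is needed. The proof also shows that $R(X,\xi)$ needs a generator in each degree $k^2+(k+1)^2$.
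- **Liouville's theorem replaces** the universal vector extension, Brion's theorem and descent along torsors (Lemma 4).
- **Nefness, $\nu$ and $\kappa$ are read off** from one base locus and one spanning set.

Several ideas are borrowed. The group action, and the description of its invariants by multiplicities of forms, go back to Nagata [Na]. Using Cremona transformations to find indecomposable degrees is Mukai's idea [Mu]. Our eight points are projectively equivalent to the vertices of a cube, which is Totaro's configuration. Passing to a projective bundle over an abelian fourfold is the idea of [LW].

Section 5 is not needed for Theorem 1. It answers the question in [LW, §1] about the minimal dimension.

### Standard facts used

We use GAGA and two formulas for a projective bundle $\pi\colon\mathbb P(\mathcal E)=\operatorname{Proj}\operatorname{Sym}\mathcal E\to A$. If $A$ is smooth, $\mathcal E$ has rank $r$ and $\xi$ is a tautological divisor, then
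$$\pi_*\mathcal O(m\xi)=\operatorname{Sym}^m\mathcal E,\qquad K_{\mathbb P(\mathcal E)}\sim-r\xi+\pi^*(K_A+\det\mathcal E).$$
See [Ha, II.7.11 and Exercise III.8.4].

If $X$ is smooth and projective and $M$ is a nef Cartier divisor, the pullbacks of $M$ form a b-divisor $\overline M$ that descends on $X$. The generalized pair $(X,0,\overline M)$ is klt, since its discrepancies are those of $X$.

## 2. An infinitely generated ring

Let
$$H=\begin{pmatrix}-1&1&1&1\\1&-1&1&1\\1&1&-1&1\\1&1&1&-1\end{pmatrix}.$$
We use only that its entries are $\pm1$ and that $H^2=4I$. Let $p_1,\dots,p_8\in\mathbb C^4$ be the columns of the matrix $P=(I\mid H)$. The four-dimensional space $U=\ker P\subset\mathbb C^8$ acts on $\mathbb C[x,y]=\mathbb C[x_1,\dots,x_8,y_1,\dots,y_8]$ by
$$u\cdot x_i=x_i,\qquad u\cdot y_i=y_i+u_ix_i .$$
Let $S=\bigoplus_m S_m$ be the ring of invariants, graded by total degree, and let $S_+=\bigoplus_{m>0}S_m$.

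Let $f(z)$ be a nonzero form (homogeneous polynomial) on $\mathbb C^4$, and let $0\ne p\in\mathbb C^4$. Write $\deg_pf$ for the degree of $f(z+\theta p)$ in $\theta$, and $\operatorname{ord}_pf$ for the order of vanishing of $f$ at $p$. Then
$$\deg_pf=\deg f-\operatorname{ord}_pf. \tag{1}$$
Indeed, take linear coordinates with $p=(1,0,0,0)$ and write $f=\sum_k z_1^{\deg f-k}f_k(z_2,z_3,z_4)$, with $f_k$ a form of degree $k$. The least $k$ with $f_k\ne0$ is $\operatorname{ord}_pf$.

Call $(n,f)$ *admissible* if $n\in\mathbb N^8$ and $f$ is a nonzero form with $\deg_{p_i}f\le n_i$ for all $i$. (Here $0\in\mathbb N$.) Put
$$s_i=y_i/x_i,\qquad w=(w_1,\dots,w_4)=Ps=\sum_i s_ip_i,\qquad x^n=\prod_i x_i^{n_i}.$$

**Lemma 2.** *$S$ is the linear span of the elements $x^nf(w)$ with $(n,f)$ admissible.*

*Proof.* The action preserves the degree in each pair $(x_i,y_i)$. The polynomials that are homogeneous of degree $n_i$ in the $i$-th pair, for every $i$, are the $x^ng(s)$ with $g$ a polynomial satisfying $\deg_{s_i}g\le n_i$. The element $u$ acts by $s\mapsto s+u$. So $x^ng(s)$ is invariant exactly when $g(s)=f(Ps)$ for a polynomial $f$. These conditions on $g$ pass to its homogeneous components, so we may take $f$ to be a form. Finally, $\deg_{s_i}f(Ps)=\deg_{p_i}f$ because $P$ is surjective. ∎

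**Proposition 3.** *For every $k\ge0$, the space $S_+/S_+^2$ is nonzero in degree $k^2+(k+1)^2$. In particular, $S$ is not finitely generated.*

*Proof.* Give a monomial the *tridegree* $(a,b,d)$, where $a$ is its degree in the first four pairs $(x_i,y_i)$, $b$ is its degree in the last four pairs, and $d$ is its degree in $y$. For admissible $(n,f)$, the element $x^nf(w)$ is homogeneous of tridegree
$$(a,b,d)=(n_1+\dots+n_4,\ n_5+\dots+n_8,\ \deg f).$$
By Lemma 2, $S$ is an $\mathbb N^3$-graded domain, and these triples form the monoid $\Gamma\subset\mathbb N^3$ of tridegrees that occur in $S$. We claim that $\Gamma$ is preserved by the linear involutions
$$\tau(a,b,d)=(b,a,d),\qquad \sigma(a,b,d)=(a,\ b+4a-8d,\ a-d).$$
Let $(n,f)$ be admissible, of tridegree $(a,b,d)$.

*The involution $\tau$.* For $i\le4$ we have $Hp_i=p_{i+4}$ and $Hp_{i+4}=4p_i$. So the form $f(Hz)$, with exponents $(n_5,\dots,n_8,n_1,\dots,n_4)$, is admissible. Its tridegree is $\tau(a,b,d)$.

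*The involution $\sigma$.* Put
$$f^*(z)=z_1^{n_1}z_2^{n_2}z_3^{n_3}z_4^{n_4}\,f(1/z_1,1/z_2,1/z_3,1/z_4).$$
For $i\le4$, $\deg_{p_i}$ is the degree in $z_i$. Hence $f^*$ is a nonzero form of degree $a-d$, and $\deg_{p_i}f^*\le n_i$ for $i\le4$. For $j\ge5$, the point $p_j$ has coordinates $\pm1$, so it is fixed by the inversion automorphism of $(\mathbb C^*)^4$. Thus $\operatorname{ord}_{p_j}f^*=\operatorname{ord}_{p_j}f$, and (1) gives
$$0\le\deg_{p_j}f^*=\deg_{p_j}f+a-2d\le n_j+a-2d.$$
So $f^*$ is admissible once we add $a-2d$ to each of $n_5,\dots,n_8$. The resulting tridegree is $\sigma(a,b,d)$. This proves the claim.

Being involutions, $\sigma$ and $\tau$ are therefore automorphisms of $\Gamma$. Set
$$\gamma_k=\bigl((k+1)^2,\ k^2,\ k(k+1)/2\bigr).$$
Substitution gives $\tau\sigma(\gamma_k)=\gamma_{k+1}$. The element $\gamma_0=(1,0,0)$ is the tridegree of $x_1$, and it is not a sum of two nonzero elements of $\Gamma\subset\mathbb N^3$. Hence every $\gamma_k$ lies in $\Gamma$ and is not such a sum. A nonzero element of $S$ of tridegree $\gamma_k$ therefore lies outside $S_+^2$. Its total degree is $k^2+(k+1)^2$. ∎

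## 3. The ring as a ring of sections

Identify $U$ with $\mathbb C^4$ by any linear isomorphism. Let $\Lambda=\mathbb Z^4+\sqrt{-1}\,\mathbb Z^4$ and $A=\mathbb C^4/\Lambda$, a product of four elliptic curves. Let $W_m\subset\mathbb C[x,y]$ be the space of forms of degree $m$. Define a holomorphic vector bundle of rank 16 on $A$ by
$$\mathcal E=(\mathbb C^4\times W_1)/\Lambda,\qquad \lambda\cdot(t,F)=(t+\lambda,\ \bar\lambda\cdot F),$$
where $\bar\lambda\in\mathbb C^4=U$ is the complex conjugate of $\lambda$. By GAGA, $\mathcal E$ is algebraic, and $H^0(A,\operatorname{Sym}^m\mathcal E)$ is the space of holomorphic maps $\varphi\colon\mathbb C^4\to W_m$ such that
$$\varphi(t+\lambda)=\bar\lambda\cdot\varphi(t)\qquad(\lambda\in\Lambda). \tag{2}$$

**Lemma 4.** *The holomorphic solutions of (2) are the constant maps with value in $S_m$. Hence $\bigoplus_mH^0(A,\operatorname{Sym}^m\mathcal E)\cong S$ as graded algebras.*

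*Proof.* Such constant maps are solutions. Conversely, let $\varphi$ be a solution whose values have $y$-degree at most $e$. The action of $U$ changes a polynomial only by terms of lower $y$-degree. So the part of $\varphi$ of $y$-degree $e$ is $\Lambda$-periodic, hence constant by Liouville's theorem. The derivatives $\partial\varphi/\partial t_j$ are therefore solutions of (2) of $y$-degree at most $e-1$. Repeating this, all derivatives of order $e+1$ vanish, so $\varphi$ is a polynomial in $t$.

Now $\varphi(t)-\bar t\cdot\varphi(0)$ is a polynomial in the eight real coordinates of $t$. By (2) it vanishes on $\Lambda=\mathbb Z^8$, so it vanishes identically. Thus $\varphi(t)=\bar t\cdot\varphi(0)$ is both holomorphic and antiholomorphic. It is therefore constant, and its value is $U$-invariant. The identification respects products, since sections are multiplied pointwise. ∎

## 4. Proof of Theorem 1

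Let $X=\mathbb P(\mathcal E)$, a smooth projective variety of dimension 19, and let $\xi$ be a tautological divisor. Lemma 4 gives $R(X,\xi)\cong S$.

**Part (1).** The group $U$ fixes the $x_i$, and it fixes the $y_i$ modulo the $x_i$. This gives an exact sequence
$$0\to\mathcal O_A^{\oplus8}\xrightarrow{(x_1,\dots,x_8)}\mathcal E\to\mathcal O_A^{\oplus8}\to0 .$$
So $\det\mathcal E$ is trivial. Since $K_A\sim0$, we get $K_X\sim-16\xi$.

By the same sequence, the eight sections $x_i\in H^0(X,\xi)$ cut out the subscheme
$$Y=\mathbb P(\mathcal O_A^{\oplus8})=A\times\mathbb P^7,$$
and $\xi|_Y$ is the pullback of the hyperplane class of $\mathbb P^7$. So $\xi$ has nonnegative degree on every curve in $Y$. On any other irreducible curve some $x_i$ is not identically zero, and the degree is again nonnegative. Thus $\xi$ is nef.

Take $B=0$ and $\mathbf M=\overline M$, where $M=\xi-K_X\sim17\xi$. Then $(X,B,\mathbf M)$ is a klt generalized pair with $K_X+B+\mathbf M_X=\xi$.

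**Part (2).** By Proposition 3, $R(X,\xi)\cong S$ is not finitely generated. Suppose that $S'=\bigoplus_mS_{16m}\cong R(X,-K_X)$ were finitely generated, hence Noetherian. For $0<r<16$, multiplication by $x_1^{16-r}$ identifies the $S'$-module $\bigoplus_mS_{16m+r}$ with an ideal of $S'$. So $S$ would be a finite $S'$-module, and thus a finitely generated algebra. This is a contradiction.

**Part (3).** The subscheme $Y$ has codimension 8 and is cut out by eight sections of $\mathcal O(\xi)$, so $\xi^8=[Y]$. Hence $\xi^{15}=[A\times\{\mathrm{pt}\}]\not\equiv0$ and $\xi^{16}=0$. That is, $\nu(X,\xi)=15$.

The function field of the image of the map given by $|m\xi|$ is generated by the ratios of elements of $S_m$. By Lemma 2, these ratios lie in
$$\mathbb C(x_2/x_1,\dots,x_8/x_1,\ w_1,\dots,w_4).$$
For $m=8$ they generate this field, because $S_8$ contains $x_1^7x_i$, $x_1\cdots x_8$ and $x_1\cdots x_8w_j$. The field has transcendence degree $7+4=11$, since the $x_i$ and $s_i$ are algebraically independent and $P$ has rank 4. So $\kappa(X,\xi)=11$. As $11<15<19$, the divisor $\xi$ is neither abundant nor big. ∎

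## 5. Supplement: the minimal dimension is four

By [GT, Theorem 5.6], the canonical ring of a projective klt generalized pair with rational coefficients is finitely generated in dimension at most three. Liu and Wang ask for the least dimension in which finite generation fails. The following example shows that it is four. It is not claimed to have the other properties in Theorem 1.

**Theorem 5.** *There is a smooth projective fourfold $X'$ with a nef Cartier divisor $M'$ such that $R(X',K_{X'}+M')$ is not finitely generated.*

*Proof.* We denote divisors and their pullbacks by the same letters.

*Step 1: Zariski's surface* [Za]. Let $Z$ be the blow-up of $\mathbb P^2$ at ten very general points of a smooth cubic. Let $C$ be the strict transform of the cubic, $h$ the pullback of a line, and $L=h+3C$. Then $K_Z\sim-C$, $C^2=-1$ and $L\cdot C=0$, so $L$ is nef. By the choice of points, $L|_C$ is not torsion. Hence, for $m\ge1$, every section of $mL$ vanishes on $C$.

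The divisor $mL-C=mh+(3m-1)C$ has degree 1 on $C$, so it is nef and big. Kawamata–Viehweg vanishing gives $H^1(Z,mL-2C)=0$. Therefore a nonzero section of $(mL-C)|_C$ lifts to $Z$, and $mL$ has a section vanishing to order exactly one along $C$. This section is not a sum of products of sections of lower positive degree. In particular, $R(Z,2L)$ is not finitely generated.

*Step 2: the fourfold.* Let $c\in H^0(Z,\mathcal O(C))$ define $C$. Since $H^2(Z,\mathcal O_Z)=0$, there is a class $\alpha\in H^1(Z,\mathcal O(C))$ with nonzero image in $H^1(C,\mathcal O_C(C))\cong\mathbb C$. Let $T$ be an elliptic curve and $0\ne\beta\in H^1(T,\mathcal O_T)$. The class $\alpha\otimes1+c\otimes\beta\in H^1(Z\times T,\mathcal O(C))$ defines an extension
$$0\to\mathcal O\to\mathcal V\to\mathcal O(-C)\to0$$
on $Z\times T$. Let $X'=\mathbb P(\mathcal V)$, and let $\Sigma=\mathbb P(\mathcal O(-C))$ be the tautological divisor cut out by $\mathcal O\to\mathcal V$. Then $\Sigma|_\Sigma\sim-C$ and $K_{X'}\sim-2\Sigma-2C$. Put
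$$N=2\Sigma+C+L,\qquad M'=2N,\qquad\text{so that}\quad K_{X'}+M'\sim2(\Sigma+L).$$

*Step 3: $N$ is nef.* Since $L$ is nef, it suffices to check this on $\Sigma$ and on the preimage of $C$. On $\Sigma$, the divisor $N$ restricts to the nef divisor $L-C$.

The preimage of $C$ is $\mathbb P(V)\times T$, where $V$ is the nonsplit extension of the degree-one bundle $\mathcal O_C(-C)$ by $\mathcal O_C$. A line subbundle of positive degree would split this extension, so the ruled surface $\mathbb P(V)$ has invariant $e=-1$. If $\ell$ is a fibre, then $a\Sigma+b\ell$ is ample on $\mathbb P(V)$ whenever $a>0$ and $b>-a/2$ [Ha, V.2.21]. The restriction of $N$ is numerically the pullback of $2\Sigma-\ell$, which is a limit of such classes and hence nef.

*Step 4: the ring.* For $z\in Z\setminus C$, the restriction of $\mathcal V$ to $\{z\}\times T$ is the nonsplit self-extension of $\mathcal O_T$. Each symmetric power of that bundle has a one-dimensional space of sections [At, Theorems 5 and 9]. Hence every section of $\operatorname{Sym}^m\mathcal V\otimes\mathcal O(mL)$ lies in the line subbundle $\mathcal O(mL)$ over $(Z\setminus C)\times T$, and therefore everywhere. It follows that $R(X',\Sigma+L)\cong R(Z,L)$. Thus $R(X',K_{X'}+M')\cong R(Z,2L)$, which is not finitely generated by Step 1. ∎
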